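\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\xir}{X_\infty(r)}
\newcommand{\B}{\mathfrak{B}}

\begin{document}
\title[Disintegration by a change of variable]{Disintegration of projective measures by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Projective limits, quasi-invariant measures, random walk, baker's map}

\begin{abstract}
We give a short proof of a theorem of Dutkay and Jorgensen: a quasi-invariant measure on the backward orbits of a finite-to-one map disintegrates into the laws of a random walk. We code the whole walk by one point of the unit interval. The quasi-invariant measure is then the image of a product measure, and the disintegration is Tonelli's theorem. The proof constructs every object in the statement, and uses no topology and no extension theorem to do so.
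\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We reprove the disintegration theorem of Dutkay and Jorgensen \cite[Theorem 3.4]{DuJo07}. It concerns a finite-to-one map $r$ of a measurable space $X$, and a measure $\hat\mu$ on the backward orbits of $r$ whose derivative under the shift depends only on the starting point. The theorem says that, given the starting point $x$, the orbit is a random walk through successive preimages, with an explicit law $P_x$. Its motivation is the construction of wavelets on Julia sets and subshifts. Measures of this kind are also the natural extensions of ergodic theory \cite{Roh61,Sil88}.

The original proof has four ingredients. A transfer operator is built by duality and shown to be a weighted sum over preimages. The measures $P_x$ are obtained from the Stone--Weierstrass and Riesz theorems. The measure $\hat\mu$ and its marginals are taken from earlier work (surveyed in \cite[\S5.8]{DuJo04}). Finally, the two sides are compared on cylinder functions by iterating the operator.

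Later treatments of related statements start from the $P_x$, integrate them, and check quasi-invariance; see \cite[\S2]{DLS09}, \cite[Theorem 5.2]{JoTi15}, and, for more general endomorphisms, \cite{BeJo17}. We use the same order. Those arguments, however, still define $P_x$ on cylinders and extend it, and identities for it are checked on cylinder functions and extended by density.

Here we write down a map $\pi$ from $X\times[0,1)$ to the space of backward orbits, and show that $\hat\mu$ is the image under $\pi$ of a product measure. There is then nothing to extend. Countable additivity of $P_x$ comes from Lebesgue measure. Measurability in $x$ and the disintegration formula come from Tonelli's theorem. Quasi-invariance follows, for all measurable functions at once, from one affine substitution. Besides Tonelli's theorem, the main argument needs only the Radon--Nikodym theorem and the uniqueness theorem for measures.

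The map $T$ that generates $\pi$ is not new. It is a generalized baker's map in the spirit of Bose \cite{Bos89}, and is the skew product by which Bahsoun, Bose and Quas \cite{BBQ08} represent position dependent random maps and study their invariant measures. Coding random choices by a point of an interval goes back to Borel and Steinhaus. The one-step identity (\ref{eqstep}) appears in \cite[\S2]{DuJo13}, with a proof by density. Lemma \ref{lemuniq} and Proposition \ref{propdelta} are direct versions of steps in the work of Dutkay and Jorgensen. Our contribution is to apply $T$ to the inverse branches of $r$, which reduces their theorem to the computation (\ref{eqcomp}). No result of the papers just cited is assumed.

\section{Endomorphisms and measures}

Let $(X,\B)$ be a measurable space, and let $r:X\to X$ be measurable, onto and finite-to-one. The space of backward orbits is
$$\xir:=\{(x_0,x_1,\dots)\,|\,x_n\in X,\ r(x_{n+1})=x_n\mbox{ for all }n\geq0\}.$$
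It carries the sigma-algebra $\B_\infty$ generated by the coordinate maps $\theta_n$. The shift $\sigma(x_0,x_1,\dots):=(x_1,x_2,\dots)$ is a measurable bijection, with measurable inverse $\hat r(x_0,x_1,\dots)=(r(x_0),x_0,x_1,\dots)$.

Fix a measurable function $V:X\to[0,\infty)$. Unless otherwise stated, $f$ denotes an arbitrary measurable function with values in $[0,\infty]$, and $0\cdot\infty=0$. A measure $\mu_0$ on $X$ has the {\it fixed-point property} if
\begin{equation}\label{eqfix}
\int_X V\,f\circ r\,d\mu_0=\int_X f\,d\mu_0\quad\mbox{for all }f.
\end{equation}
A measure $m$ on $\xir$ is {\it $V$-quasi-invariant} if $d(m\circ\hat r)=V\circ\theta_0\,dm$. Since $\hat r(E)=\sigma^{-1}(E)$, this means that
\begin{equation}\label{eqqi}
\int_{\xir} f\circ\sigma\,dm=\int_{\xir}(V\circ\theta_0)\,f\,dm\quad\mbox{for all }f.
\end{equation}

\begin{lemma}\label{lemuniq}
For a sigma-finite measure $\mu_0$ on $X$, at most one $V$-quasi-invariant measure $m$ satisfies $m\circ\theta_0^{-1}=\mu_0$.
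\end{lemma}

\begin{proof}
The sigma-algebras $\B_n:=\theta_n^{-1}(\B)$ increase, because $\theta_n=r\circ\theta_{n+1}$. By (\ref{eqqi}),
\begin{equation}\label{eqrec}
m(\theta_{n+1}^{-1}(B))=\int_{\theta_n^{-1}(B)}V\circ\theta_0\,dm,\quad(B\in\B),
\end{equation}
and the right side depends only on the restriction of $m$ to $\B_n$. So $\mu_0$ determines $m$ on the algebra $\bigcup_n\B_n$. A measure that is sigma-finite on a generating algebra is determined by its values there.
\end{proof}

\section{Disintegration}

As in \cite{DuJo07}, the inverse branches of $r$ are assumed to be labeled measurably. That is, the sets $A_i:=\{x\,|\,\#r^{-1}(x)\geq i\}$, $i\geq1$, are measurable; there are measurable maps $\tau_i:A_i\to X$ such that $\tau_1(x),\tau_2(x),\dots$ lists $r^{-1}(x)$ without repetition; and the sets $X_i:=\tau_i(A_i)$ are measurable. Thus $A_1=X$, the $X_i$ partition $X$, and $\tau_i\circ r$ is the identity on $X_i$. We set $f\circ\tau_i:=0$ outside $A_i$.

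\begin{proposition}\label{propdelta}
Let $\mu_0$ be sigma-finite, with the fixed-point property. There is a measurable function $\Delta:X\to[0,1]$ such that
\begin{gather}
\sum_{r(y)=x}\Delta(y)=1\quad\mbox{for all }x\in X,\label{eqsum}\\
\int_X V f\,d\mu_0=\int_X\sum_{r(y)=x}\Delta(y)f(y)\,d\mu_0(x)\quad\mbox{for all }f.\label{eqdelta}
\end{gather}
Equation \textup{(\ref{eqdelta})} determines $\Delta$ on $r^{-1}(x)$ for $\mu_0$-a.e.\ $x$.
\end{proposition}

\begin{proof}
By (\ref{eqfix}), the measures $\nu_i(B):=\int_{X_i\cap r^{-1}(B)}V\,d\mu_0$ add up to $\mu_0$, and $\nu_i$ is carried by $A_i$. So, outside a null set, the densities $p_i:=d\nu_i/d\mu_0$ add up to $1$ and $p_i$ vanishes off $A_i$. On that null set, reset $p_1:=1$ and $p_i:=0$ for $i>1$. Put $\Delta:=p_i\circ r$ on $X_i$. Then $\Delta\circ\tau_i=p_i$, which gives (\ref{eqsum}). Since $f=(f\circ\tau_i)\circ r$ on $X_i$,
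$$\int_X Vf\,d\mu_0=\sum_i\int_X f\circ\tau_i\,d\nu_i=\int_X\sum_i(\Delta f)\circ\tau_i\,d\mu_0,$$
which is (\ref{eqdelta}). Conversely, (\ref{eqdelta}) with $f=\chi_{X_i\cap r^{-1}(B)}$ says that $\Delta\circ\tau_i=d\nu_i/d\mu_0$.
\end{proof}

\subsection{Path measures}

Let $\Delta:X\to[0,1]$ be any measurable function satisfying (\ref{eqsum}), and let $I:=[0,1)$. For each $x$ we cut $I$ into intervals, one of length $\Delta(y)$ for each preimage $y$ of $x$. A point $t\in I$ selects the preimage in whose interval it lies. We then stretch that interval onto $I$ and repeat.

In formulas, put $s_i:=\sum_{j\leq i}\Delta\circ\tau_j$, with $s_0:=0$, and define $T:X\times I\to X\times I$ by
\begin{equation}\label{eqT}
T(x,t):=\left(\tau_i(x),\,\frac{t-s_{i-1}(x)}{\Delta(\tau_i(x))}\right)\quad\mbox{if }s_{i-1}(x)\leq t<s_i(x).
\end{equation}
By (\ref{eqsum}), exactly one $i$ qualifies, and for it $x\in A_i$ and $\Delta(\tau_i(x))>0$. The map $T$ is measurable, since it is so on each of these countably many measurable pieces. Let
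$$\pi(x,t):=(x_0,x_1,\dots),\quad\mbox{where $x_n$ is the first coordinate of }T^n(x,t).$$
Then $\pi$ is a measurable map from $X\times I$ to $\xir$, and
$$\theta_0(\pi(x,t))=x,\qquad\sigma\circ\pi=\pi\circ T.$$

Give $\Omega_x:=\theta_0^{-1}(\{x\})$ the trace of $\B_\infty$, and define $P_x$ on $\Omega_x$ as the image of Lebesgue measure under $t\mapsto\pi(x,t)$. Thus
\begin{equation}\label{eqP}
P_x(f):=\int_{\Omega_x}f\,dP_x=\int_0^1f(\pi(x,t))\,dt.
\end{equation}
By Tonelli's theorem this is a measurable function of $x$.

\begin{proposition}\label{proppath}
For every $x\in X$ and every $f$ on $\xir$,
\begin{equation}\label{eqstep}
P_x(f\circ\sigma)=\sum_{r(y)=x}\Delta(y)\,P_y(f).
\end{equation}
The cylinder $[x_0,\dots,x_n]$ of all orbits that begin with a given backward path $x_0,\dots,x_n$ has measure
\begin{equation}\label{eqcyl}
P_{x_0}([x_0,\dots,x_n])=\Delta(x_1)\cdots\Delta(x_n).
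\end{equation}
\end{proposition}

\begin{proof}
We have $P_x(f\circ\sigma)=\int_0^1f(\pi(T(x,t)))\,dt$. On the interval belonging to $y=\tau_i(x)$, substitute $t=s_{i-1}(x)+\Delta(y)u$. Then $T(x,t)=(y,u)$, so this interval contributes $\Delta(y)P_y(f)$. This proves (\ref{eqstep}). By the same substitution, $\{t\,|\,\pi(x_0,t)\in[x_0,\dots,x_n]\}$ is a copy of $\{u\,|\,\pi(x_1,u)\in[x_1,\dots,x_n]\}$ scaled by $\Delta(x_1)$. So (\ref{eqcyl}) follows by induction.
\end{proof}

These are the Radon measures of \cite[Proposition 3.3]{DuJo07}. Indeed, $\Omega_x$ is a projective limit of finite sets, so it is compact and metrizable, with the cylinders as a countable base. Each cylinder has the form $\Omega_x\cap\bigcap_{k=1}^n\theta_k^{-1}(X_{i_k})$, and each set $\Omega_x\cap\theta_n^{-1}(B)$ is a finite union of cylinders. Hence the trace of $\B_\infty$ is the Borel sigma-algebra, and $P_x$ is the unique Radon measure satisfying (\ref{eqcyl}).

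\subsection{Main theorem}

\begin{theorem}[Dutkay--Jorgensen]\label{thmain}
Let $\mu_0$ be a sigma-finite measure on $X$ with the fixed-point property. Let $\Delta$ be any function as in Proposition \ref{propdelta}, and let $P_x$ be its path measures. There is exactly one $V$-quasi-invariant measure $\hat\mu$ on $\xir$ with $\hat\mu\circ\theta_0^{-1}=\mu_0$, and
\begin{equation}\label{eqmain}
\int_{\xir}f\,d\hat\mu=\int_X\int_{\Omega_x}f\,dP_x\,d\mu_0(x)
\end{equation}
for every measurable $f$ that is non-negative or $\hat\mu$-integrable. In particular, if $\mu_0$ is finite, \textup{(\ref{eqmain})} holds for all bounded measurable $f$.
\end{theorem}

\begin{proof}
Let $\hat\mu:=(\mu_0\times dt)\circ\pi^{-1}$. Then $\hat\mu\circ\theta_0^{-1}=\mu_0$. By (\ref{eqP}), formula (\ref{eqmain}) is Tonelli's theorem for $f\geq0$, and the integrable case follows by linearity. For $f\geq0$, use (\ref{eqstep}), then (\ref{eqdelta}) for the function $y\mapsto P_y(f)$, and then the fact that $\theta_0=x$ on $\Omega_x$:
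\begin{equation}\label{eqcomp}
\begin{split}
\int f\circ\sigma\,d\hat\mu&=\int_X\sum_{r(y)=x}\Delta(y)P_y(f)\,d\mu_0(x)\\
&=\int_XV(x)P_x(f)\,d\mu_0(x)=\int(V\circ\theta_0)\,f\,d\hat\mu.
\end{split}
\end{equation}
So $\hat\mu$ is $V$-quasi-invariant. By Lemma \ref{lemuniq}, it is the only such measure over $\mu_0$.
\end{proof}

The proof is complete. Two remarks compare the statement with that of \cite{DuJo07}.

\begin{remark}
In \cite[Theorem 3.1]{DuJo07}, (\ref{eqsum}) is obtained only almost everywhere. This makes no difference. Let $\Delta'\geq0$ be any measurable solution of (\ref{eqdelta}). It agrees with $\Delta$ on $r^{-1}(x)$ for $x$ outside a $\mu_0$-null set $N$. By (\ref{eqrec}) and induction, every $\theta_n^{-1}(N)$ is $\hat\mu$-null. So for $\mu_0$-a.e.\ $x_0$, the measure $P_{x_0}$ gives no mass to orbits that meet $N$. Along a path from such an $x_0$, the products (\ref{eqcyl}) for $\Delta$ and $\Delta'$ agree up to the first visit to $N$, where both vanish. Hence $\Delta'$ defines the same $P_{x_0}$.
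\end{remark}

\begin{remark}
The function $V$ is bounded in \cite{DuJo07}; we did not need this. Finiteness of the fibers of $r$ served only to make $\Omega_x$ compact, and the proof of Theorem \ref{thmain} is unchanged for countably many branches.

Some finiteness of $\mu_0$, left implicit in \cite{DuJo07}, is necessary. Take $r(z)=z^2$ on the circle, $V=1$ and $\Delta=1/2$, and let $\mu_0$ be infinite on every non-empty Borel set. Then (\ref{eqfix}) and (\ref{eqdelta}) hold, and counting measure on $\xir$ is an invariant measure over $\mu_0$. It violates (\ref{eqmain}), because the $P_x$ have no atoms.
\end{remark}

\end{document}
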